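\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\tl}{tl}

\begin{document}
\title{Majorities and Cores in Negatively Curved Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hyperbolic network has a core: a small ball that meets all shortest paths between a constant fraction of the pairs of vertices.
Chepoi, Dragan, and Vax\`{e}s proved this for unweighted graphs using injective hulls, and Yancey proved it for weighted graphs using thin triangles and an averaging argument.
We give a short proof that uses the definition of hyperbolicity four times, together with the fact that two majorities intersect.
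It shows that in a $\delta$-hyperbolic graph with edge weights at most $W$, some ball of radius $6\delta+W$ is a core for half of all pairs.
This strengthens Yancey's theorem, whose radius is unbounded as the fraction approaches one half, and we also recover its $O(|V||E|)$ running time.
\end{abstract}

\maketitle

AMS Classification: 05C12, 51F30, 05C85

\section{Motivation}

Narayan and Saniee \cite{NS} observed that traffic in many communication networks concentrates on a few nodes, and they attributed this to negative curvature.
Jonckheere, Lou, Bonahon, and Baryshnikov \cite{JLBB} conjectured that negative curvature always has this effect.
In a tree the explanation is elementary.
Root the tree, and take the deepest vertex whose subtree holds more than half of the vertices.
This is Jordan's centroid \cite{J}, and it lies on at least half of all paths.

Hyperbolic graphs resemble trees, but the two proofs of congestion that we know for them \cite{CDV,Y} take a different route, through points that minimize a sum of distances.
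The purpose of this paper is to show that the argument for rooted trees works directly, and that it gives a simpler proof of the main theorem of \cite{Y}.

Throughout, $G=(V,E)$ is a finite connected undirected graph with $n\geq 2$ vertices and edge weights $w:E\to\mathbb{R}_{\geq 0}$.
We write $d$ for the shortest-path distance and $W$ for the largest weight.

\subsection{Congestion}

\begin{definition}[\cite{CDV,Y}]
A vertex $m$ is the \emph{center of an $(\alpha,r)$-core} if, for at least $\alpha\binom n2$ unordered pairs of distinct vertices $x,y$, every shortest path from $x$ to $y$ has a vertex at distance at most $r$ from $m$.
\end{definition}

The \emph{hyperbolicity} of $G$ \cite{G} is the least $\delta\geq 0$ such that all vertices $a,b,c,z$, distinct or not, satisfy
\begin{equation}\label{four}
d(a,b)+d(c,z)\leq\max\{d(a,c)+d(b,z),\ d(b,c)+d(a,z)\}+2\delta .
\end{equation}
Chepoi, Dragan, and Vax\`{e}s \cite{CDV} proved that an unweighted graph has a core with $\alpha=1/2$ and radius linear in $\delta$.
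Yancey treated arbitrary weights and gave a faster algorithm.
Put $W_{/2}=\lfloor W/2\rfloor$ if all weights are integers, and $W_{/2}=W/2$ if not.

\begin{theorem}[\cite{Y}, Theorem 1.4]\label{yancey}
For $0<\alpha<1/2$, the graph $G$ has an $(\alpha,r(\alpha))$-core, where
$$r(\alpha)=2\delta+\frac{3W}{2}+\frac{1-\alpha}{1-2\alpha}\left(4\delta+2W_{/2}\right).$$
The center of such a core can be computed in $O(|V||E|)$ time.
\end{theorem}

We prove the following.

\begin{theorem}\label{main}
The graph $G$ has a $(\frac12,\,6\delta+W)$-core, whose center can be computed with one shortest-path search from each vertex and $O(|V|^2)$ further operations.
The center of a $(\frac12,\,6\delta+3W/2)$-core can be computed in $O(|V||E|)$ time.
\end{theorem}

Since $\frac{1-\alpha}{1-2\alpha}>1$, we have $r(\alpha)\geq 6\delta+3W/2$.
Hence Theorem \ref{main} implies both parts of Theorem \ref{yancey}, for all $\alpha$ at once.
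The coefficient of $W$ in $6\delta+W$ is best possible, by an example from \cite{Y}: a complete graph with all weights equal to $W>0$ has $\delta=0$, and a ball of radius less than $W$ serves only $n-1$ pairs.
We make no such claim for the coefficient of $\delta$, which is $4$ in the unweighted result of \cite{CDV}.

\subsection{Tree-likeness}

A second theorem of \cite{Y} compares three measures of how far $G$ is from a tree.
It is independent of the results on cores.
We include it because the known arguments for unweighted graphs can be arranged to prove it in less than a page.

Consider maps $T$ from $V$ to the nodes of a weighted tree, and write $d_T(u,v)$ for the distance between $T(u)$ and $T(v)$.
The \emph{additive distortion} $\gamma_{\add}$ is the least $\gamma$ such that $|d-d_T|\leq\gamma$ for some $T$.
The \emph{multiplicative distortion} $\gamma_{\mult}$ is the least $\gamma$ such that $d\leq d_T\leq\gamma d$ for some $T$.
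A \emph{tree-decomposition} assigns to each $v\in V$ a subtree $\phi(v)$ of a fixed tree, so that adjacent vertices receive intersecting subtrees.
Its length is the largest $d(u,v)$ with $\phi(u)\cap\phi(v)\neq\emptyset$, and the \emph{tree-length} $\tl$ is the least possible length.

\begin{theorem}[compare \cite{Y}, Theorem 1.6]\label{params}
Suppose that the weights are positive, and let $K=W+\min\{\tl,\,(1+W)\gamma_{\mult},\,\gamma_{\add}\}$.
Then $\tl\leq 3K$ and $\gamma_{\add}\leq 9K$.
If all weights are at least $1$, then also $\gamma_{\mult}\leq 19K$.
\end{theorem}

The statement in \cite{Y} assumes that every edge is a shortest path, which we do not need.
It leaves out the normalization in the last sentence, but some normalization is necessary: scaling the weights down sends $K$ to $0$, while $\gamma_{\mult}\geq 1$.

\subsection{Outline and Notation}

Section \ref{cores} proves Theorem \ref{main}, and Section \ref{trees} proves Theorem \ref{params}.
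For each pair $u,v$ we fix a shortest path $P_{u,v}$.
Gromov's product is
$$(a,b)_z=\tfrac12\bigl(d(z,a)+d(z,b)-d(a,b)\bigr).$$
In a tree rooted at $z$, this is the depth of the lowest common ancestor of $a$ and $b$.
The triangle inequality gives $0\leq(a,b)_z\leq d(z,a)$, and rearranging (\ref{four}) gives
\begin{equation}\label{hyp}
(a,b)_z\geq\min\{(a,c)_z,(c,b)_z\}-\delta .
\end{equation}
Expanding both sides verifies the following rule for changing the root:
\begin{equation}\label{reroot}
(a,b)_m=(a,b)_z+d(z,m)-(a,m)_z-(b,m)_z .
\end{equation}
Finally, if $0\leq t\leq d(u,v)$, then every shortest path from $u$ to $v$ has a vertex $p$ with $|d(u,p)-t|\leq W/2$, because its edges have weight at most $W$.

\section{Cores from Majorities}\label{cores}

The proof in \cite{CDV} embeds $G$ in its injective hull and takes a median there, that is, a point minimizing the sum of the distances to the vertices.
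It relies on the Helly property of the hull, and on Lang's theorem that the hull is hyperbolic and stays close to $G$.
Its authors note that their result also holds in geodesic spaces.
The proof in \cite{Y} takes a median of $G$ itself.
It establishes a weighted version of the thin triangles property, and uses it to estimate how the sum of distances changes when the median is moved along a shortest path.
The errors in this sum are what make $r(\alpha)$ grow as $\alpha$ approaches $1/2$.

We need no hull, no thin triangles, and no sum of distances.
From \cite{Y} we keep only the last step, which passes from Gromov products to paths; it is reproved as Lemma \ref{paths}.
Everything else is replaced by Proposition \ref{key}.

The ideas behind that proposition come from Helly-type theorems, although we invoke no such theorem.
Choosing the set farthest from a root is the usual proof of the Helly property for subtrees, and hyperbolic versions of that property appear in \cite{CE,CDV,BF}.
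Applying a Helly property to the sets that hold most of the points is the classical proof of the centerpoint theorem; see \cite{HMT} for real hyperbolic space.

\subsection{From Products to Paths}

In a tree, $(x,y)_m$ is the distance from $m$ to $P_{x,y}$.
It is standard that this remains approximately true in a hyperbolic space.
The weighted estimate in the next proof is Lemma 2.1 of \cite{Y}.

\begin{lemma}\label{paths}
Suppose that for every vertex $x$, at least $n/2$ vertices $y$ satisfy $(x,y)_m\leq t$.
Then $m$ is the center of a $(\frac12,\,t+2\delta+W/2)$-core.
\end{lemma}

\begin{proof}
On any shortest path from $x$ to $y$, choose a vertex $p$ with $d(x,p)=(y,m)_x+e$, where $|e|\leq W/2$.
Then $d(y,p)=(x,m)_y-e$.
Applying (\ref{four}) to $d(m,p)+d(x,y)$ and subtracting $d(x,y)=d(x,p)+d(y,p)$ gives
$$d(m,p)\leq\max\{d(m,x)-d(x,p),\ d(m,y)-d(y,p)\}+2\delta=(x,y)_m+|e|+2\delta .$$
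It remains to count the pairs with $(x,y)_m\leq t$.
If $y=x$ satisfies this inequality, then $d(x,m)\leq t$, and so every $y$ does.
Thus each $x$ has at least $(n-1)/2$ partners other than itself, which gives at least $\frac12\binom n2$ pairs.
\end{proof}

\subsection{The Deepest Majority}

A \emph{majority} is a set of more than $n/2$ vertices.
Fix any root $z$.
For a vertex $u$, let $h(u)$ be the largest number such that $\{v:(u,v)_z\geq h(u)\}$ is a majority.
Choose a vertex $c$ that maximizes $h(c)$, and put
$$h=h(c),\qquad A=\{v:(c,v)_z\geq h\}.$$
Since $0\leq h\leq d(z,c)$, there is a vertex $m\in P_{z,c}$ with $|d(z,m)-h|\leq W/2$.
This is our center.

In a tree with positive weights, $m$ is the centroid and $A$ is the subtree below it.
Any majority has a vertex $a$ in this subtree, and it cannot lie inside a deeper subtree, so it also has a vertex $b$ such that $P_{a,b}$ passes through $m$.
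Therefore no single branch at $m$ holds a majority.
The following proof says the same thing with error terms.

\begin{proposition}\label{key}
For every vertex $x$, at least $n/2$ vertices $y$ satisfy $(x,y)_m\leq 4\delta+W/2$.
\end{proposition}

\begin{proof}
Otherwise $B=\{y:(x,y)_m>4\delta+W/2\}$ is a majority.
Two majorities intersect, so there is an $a\in A\cap B$.
Since $h(a)\leq h$, there is a $b\in B$ with $(a,b)_z\leq h$.

Put $s=d(z,m)=(c,m)_z$ and $\mu=\min\{h,s\}$.
Two applications of (\ref{hyp}) give
\begin{align*}
(a,m)_z&\geq\min\{(a,c)_z,(c,m)_z\}-\delta\geq\mu-\delta,\\
(b,m)_z&\geq\min\{(a,b)_z,\mu-\delta\}-\delta\geq(a,b)_z+\mu-h-2\delta,
\end{align*}
where the last step uses $\mu\leq h$ and $(a,b)_z\leq h$.
Substituting into (\ref{reroot}),
$$(a,b)_m\leq s+h-2\mu+3\delta=|s-h|+3\delta\leq 3\delta+W/2 .$$
But $a,b\in B$, so (\ref{hyp}) gives $(a,b)_m\geq\min\{(a,x)_m,(x,b)_m\}-\delta>3\delta+W/2$, a contradiction.
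\end{proof}

By Lemma \ref{paths}, the vertex $m$ is the center of a $(\frac12,\,6\delta+W)$-core.

\subsection{Finding the Center}

The definition of $m$ does not mention $\delta$, so it is already an algorithm.
As in \cite{Y}, its cost is dominated by $n$ shortest-path searches.
Dijkstra's algorithm, which is used there, incurs an extra logarithmic factor on sparse graphs.
To obtain exactly $O(|V||E|)$ we use the theorem of Thorup \cite{T}: on a word RAM, single-source shortest paths in a connected undirected graph with positive integer weights of word size can be computed deterministically in $O(|E|)$ time.
Arithmetic and comparisons on the input weights are counted at unit cost.

\begin{proof}[Proof of Theorem \ref{main}]
Only the running times remain.
Once the shortest paths are known, $h(u)$ is the $(\lfloor n/2\rfloor+1)$-st largest of the $n$ numbers $(u,v)_z$, and linear-time selection \cite{BFPRT} finds it in $O(n)$ operations.
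So $c$ and $m$ are found in $O(n^2)$ further operations.

For the last claim we may assume $W>0$, since otherwise any vertex will do.
Form $G'$ by rounding each weight up to the nearest positive multiple of $W/(10n)$.
Trying all $10n$ candidates for each edge takes $O(n|E|)$ time.
Up to scale, $G'$ has weights in $\{1,\dots,10n\}$, so we can find its center $m$ in $O(n|E|+n^2)=O(n|E|)$ time.

Use primes for quantities in $G'$.
We have $W'=W$ and $d\leq d'\leq d+W/10$.
Hence $\delta'\leq\delta+W/10$ by (\ref{four}), and $(x,y)_m\leq(x,y)'_m+W/20$.
By Proposition \ref{key} applied to $G'$, for each $x$ at least $n/2$ vertices $y$ satisfy
$$(x,y)_m\leq 4\delta'+W/2+W/20\leq 4\delta+W .$$
Lemma \ref{paths}, applied to $G$, shows that $m$ is the center of a $(\frac12,\,6\delta+3W/2)$-core.
\end{proof}

\begin{remark}
\upshape
With randomness, two shortest-path searches suffice.
A uniformly random vertex $c'$ lies in $A$ with probability greater than $1/2$.
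In that case (\ref{hyp}) gives $(c',v)_z\geq h-\delta$ for all $v\in A$, so $h(c')\geq h-\delta$.
Carry out the construction with $c'$ and $h(c')$ in place of $c$ and $h$, which requires searches only from $z$ and $c'$.
In the proof of Proposition \ref{key} we now have only $(a,b)_z\leq h(c')+\delta$, and this costs one more $\delta$.
The result is the center of a $(\frac12,\,7\delta+W)$-core.
\end{remark}

\section{Comparing Measures of Tree-likeness}\label{trees}

\subsection{Earlier Work}

This section adapts known ideas.
The tree below is a weighted form of the layering tree of Brandst\"{a}dt, Chepoi, and Dragan \cite{BCD}.
It is essentially the merged BFS of \cite{Y}, and Kerr \cite{K} uses a related tree for geodesic spaces.
For unweighted graphs, layerings were compared with tree-length by Dourisboure and Gavoille \cite{DG}, with the same factor $3$, and with distortion by Chepoi, Dragan, Newman, Rabinovich, and Vax\`{e}s \cite{CDNRV}.
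The tree-decomposition by balls follows Berger and Seymour \cite{BS}, and the use of pendant edges is folklore.
Dragan \cite{D} surveys these results and relates tree-length to intersecting families of paths.

\subsection{Three Comparisons}

\begin{proposition}\label{cycle}
If every weight is at least $w_0>0$, then
\begin{enumerate}
\item[(i)] $\gamma_{\add}\leq 3\tl$;
\item[(ii)] $\tl\leq\min\{2W+3\gamma_{\add},\ 2W\gamma_{\mult}\}$;
\item[(iii)] $\gamma_{\mult}\leq 1+2\gamma_{\add}/w_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Fix a root $z$, write $|v|=d(z,v)$, and let $0=\ell_0<\dots<\ell_k$ be the values of $|v|$.
The nodes of our tree are the pairs $(i,C)$, where $C$ is a component of the subgraph induced on $\{v:|v|\geq\ell_i\}$.
For $i\geq1$, join $(i,C)$ to the node $(i-1,C')$ with $C\subseteq C'$ by an edge of weight $\ell_i-\ell_{i-1}$.
Let $T(x)$ be the node $(i,C)$ with $|x|=\ell_i$ and $x\in C$.
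Then
$$d_T(x,y)=|x|+|y|-2f,$$
where $f$ is the largest number such that some path $Q$ from $x$ to $y$ stays in $\{v:|v|\geq f\}$.
Some $v\in P_{x,y}$ has $|v|\leq f$, so $d(x,y)\geq|x|+|y|-2|v|\geq d_T(x,y)$.

Now take a tree-decomposition $\phi$ of length $\tl$.
The union of the subtrees $\phi(v)$ along a path of $G$ is a subtree.
The paths $P_{z,x}$, $P_{z,y}$, and $Q$ meet pairwise, and three pairwise intersecting subtrees of a tree have a common node.
So there are $a\in P_{z,x}$, $b\in P_{z,y}$, and $q\in Q$ at pairwise distances at most $\tl$.
Then $|a|,|b|\geq|q|-\tl\geq f-\tl$, and
$$d(x,y)\leq(|x|-|a|)+\tl+(|y|-|b|)\leq d_T(x,y)+3\tl .$$

(ii) Given any $T$, put $L=\max_{uv\in E}d_T(u,v)$, and let $\phi(v)$ be the ball of radius $L$ around $T(v)$ in the tree.
This is a tree-decomposition, and $\phi(u)\cap\phi(v)\neq\emptyset$ implies $d_T(u,v)\leq 2L$.
If $T$ attains $\gamma_{\add}$, then $L\leq W+\gamma_{\add}$ and the length is at most $2L+\gamma_{\add}$.
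If $T$ attains $\gamma_{\mult}$, then $L\leq W\gamma_{\mult}$ and the length is at most $2L$.

(iii) Let $T$ attain $\gamma_{\add}$, and move each $v$ to its own new leaf, attached to $T(v)$ by an edge of weight $\gamma_{\add}/2$.
For $u\neq v$, the new tree distance lies between $d(u,v)$ and $d(u,v)+2\gamma_{\add}$, and $d(u,v)\geq w_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{params}]
Part (ii) gives $\tl\leq 3K$, whichever term attains the minimum in $K$.
Part (i) then gives $\gamma_{\add}\leq 9K$.
If all weights are at least $1$, then $K\geq W\geq1$, and part (iii) gives $\gamma_{\mult}\leq 1+18K\leq 19K$.
\end{proof}

\end{document}
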